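\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\begin{document}

\begin{center}
{\Large The number of free phases over a unistochastic matrix\\
and the largest affine families of Hadamard matrices}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract}

\medskip\noindent
Starting from order four, the moduli of a unitary matrix may leave some of its phases free. We solve the corresponding extremal problem for affine families, in which the phases depend linearly on the parameters. If the $i$-th row of a unitary matrix of order $N$ has $s_i$ nonzero entries, then every affine family through it has dimension at most $N+\frac12\sum_i\log_2 s_i$. Equality holds exactly for networks of balanced two-row mixings, such as the fast Fourier transform. In particular, an affine family of dephased complex Hadamard matrices has at most $\frac12N\log_2N-N+1$ parameters, and the classical Fourier family is optimal whenever $N$ is a power of two. For arbitrary nonzero moduli the maximal dimension is $(\frac12+o(1))N\log_2N$ along all orders. We also obtain the growth exponent of the number of Butson matrices of order $2^k$, a sharp bound on the number of phase shifts that an interferometer can hide, and a necessary condition for unistochasticity.

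\section{Introduction}

Experiments on quark mixing, scattering or linear optics give access to the probabilities $B_{ij}=|U_{ij}|^2$ rather than to the unitary matrix $U$. A matrix $B$ of this form is called \textsl{unistochastic}. Two questions arise: which bistochastic matrices occur, and how much of $U$ remains undetermined once $B$ is known \cite{BEKTZ}.

For $N=3$ the moduli determine $U$ up to complex conjugation and the phases of rows and columns. Dunkl and \.Zyczkowski \cite{DZ} computed the volume of the unistochastic set in this case and studied a family of measures on it. They point out that reconstruction fails for $N\ge4$, and name this as one of the obstacles to a theory in higher dimensions. Continuous ambiguities of order four were classified by Auberson, Martin and Mennessier \cite{AMM}.

The most studied case is the flat matrix $B_{ij}=1/N$, whose preimages are the rescaled complex Hadamard matrices. The catalogue of Tadej and \.Zyczkowski \cite{TZ06} is organized around \textsl{affine families}, in which the phases are linear functions of the parameters. Such families come from the construction of Di\c{t}\u{a} \cite{Di04}, from real Hadamard and conference matrices \cite{Sz08,Go13}, and even occur in prime orders \cite{Pe97}. For $N=2^k$ the Fourier matrix lies in a dephased affine family with $\frac12N\log_2N-N+1$ parameters.

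Upper bounds have been obtained one matrix at a time, from the \textsl{defect}, which is the dimension of the solution space of the linearized equations \cite{TZ08}. In prime power orders the defect shows that the Fourier family is the largest family \emph{through the Fourier matrix} \cite{TZ06,BB13}. It does not control other matrices: a real Hadamard matrix has defect $(N-1)(N-2)/2$. We know of no published general bound of smaller order than $N^2$ for affine families.

In this work we prove a sharp bound, valid for every unitary matrix and every pattern of zeros, and we describe all cases of equality. The starting point is the observation, used in \cite{TZ06}, that along an affine family the scalar product of two rows breaks up into partial sums which vanish separately. The quantity $\sum_i\log s_i$ in our bound is the natural potential for gossip schemes in which nobody hears a message twice \cite{We82}, and a related entropy was applied to Fourier circuits by Ailon \cite{Ai13}. In those problems a network is given in advance. An affine family need not come from a network, and the main new step is a way of taking it apart without one.

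Section 2 introduces affine families and states the theorem. Section 3 describes two operations on rows, and section 4 proves the bound. Applications are collected in section 5, and section 6 says what remains open. The case of equality and a construction in arbitrary order are treated in the appendices. All logarithms are to base two.

\section{Affine families and balanced networks}

Let $U$ be a unitary matrix of order $N$, let $E$ be the set of positions of its nonzero entries, and let $s_i$ be the number of such positions in row $i$. An \textsl{affine family} through $U$ is given by a linear space $\mathcal R\subset\mathbb R^E$ such that the matrix
\[
U(R)_{ij}=U_{ij}\,e^{\mathrm iR_{ij}}
\]
is unitary for every $R\in\mathcal R$. Its dimension is $\dim\mathcal R$. All its members give the same unistochastic matrix.

The phases of whole rows and columns may always be added to $\mathcal R$. If $U$ has no zero entries they account for $2N-1$ dimensions. A family is \textsl{dephased} if $R$ vanishes on the first row and column. Thus a dephased family with $d$ parameters extends to an affine family of dimension $d+2N-1$.

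Here is a source of examples. A \textsl{switch} takes two rows $x,y$ of a unitary matrix, whose supports are disjoint and of equal size, and replaces them by
\[
\alpha x+\beta y,\qquad \gamma x+\delta y ,
\]
where $\alpha,\beta,\gamma,\delta$ are nonzero and form a unitary matrix of order two. A \textsl{balanced network} is a sequence of switches applied to a unitary matrix with one nonzero entry in each row. Every switch doubles two of the numbers $s_i$, so the number of switches is
\[
m=\tfrac12\sum_i\log s_i .
\]

Multiply each of the $N$ initial rows by a phase and, after each switch, multiply the second new row by a further phase. Since only rows with disjoint supports are ever added, each final entry is multiplied by a product of these phases. We therefore obtain an affine family, the \textsl{family of the network}. The first new row of a switch determines both $x$ and $y$, and the second then determines the further phase. By induction, different choices of the $N+m$ phases give different matrices, and the family has dimension $N+m$.

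For $N=2^k$ the fast Fourier transform is a balanced network with $k$ layers of $N/2$ switches. The same is true of the usual recursion for the real Sylvester matrix.

\begin{theorem}\label{main}
Every affine family through a unitary matrix $U$ of order $N$ satisfies
\begin{equation}\label{bound}
\dim\mathcal R\ \le\ N+\frac12\sum_{i=1}^N\log s_i .
\end{equation}
Equality holds if and only if the family is the family of a balanced network.
\end{theorem}

\section{Splitting and removing rows}

The induction passes through matrices which are not square, and it costs nothing to allow any group of phases. A \textsl{system} consists of the following data:
\begin{itemize}
\item an abelian group $G$;
\item nonzero vectors $v_a\in\mathbb C^N$ whose supports $S_a$ cover $\{1,\dots,N\}$;
\item characters $\chi_{aj}$ of $G$, for $j\in S_a$, such that for every $g\in G$ the vectors $v_a(g)=(\chi_{aj}(g)v_{aj})_j$ are pairwise orthogonal.
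\end{itemize}
We write $s_a=|S_a|$ and call it the \textsl{size} of $v_a$. By orthogonality, a system has at most $N$ vectors. Its \textsl{rank} $r$ is the least number of the characters $\chi_{aj}$ needed to generate all of them.

An affine family is a system with $G=\mathcal R$ and $\chi_{ij}(R)=e^{\mathrm iR_{ij}}$. A multiplicative relation between these characters is a linear relation between the forms $R\mapsto R_{ij}$. Hence $\dim\mathcal R\le r$.

For $a\ne b$, divide $S_a\cap S_b$ into \textsl{$(a,b)$-classes} according to the character $\chi_{aj}\overline{\chi_{bj}}$. Two columns in one class are said to be \textsl{linked} in $v_a$ by $v_b$. A set of columns is \textsl{$(a,b)$-saturated} if it contains every $(a,b)$-class that it meets. We write $v1_A$ for the vector $v$ with its entries outside $A$ set to zero.

\begin{lemma}\label{orth}
If $A$ and $A'$ are $(a,b)$-saturated, then $v_a(g)1_A$ is orthogonal to $v_b(g)1_{A'}$ for every $g\in G$.
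\end{lemma}

\begin{proof}
We have
\[
0=\sum_{j\in S_a\cap S_b}v_{aj}\overline{v_{bj}}\;\chi_{aj}(g)\overline{\chi_{bj}(g)}\qquad(g\in G).
\]
Distinct characters are linearly independent, so the sum over each class vanishes separately. The scalar product in the lemma is the sum over $A\cap A'\cap S_a\cap S_b$, which is a union of classes.
\end{proof}

Join two columns of $S_a$ if they are linked in $v_a$ by some other vector of the system. The connected components of the resulting graph are the \textsl{blocks} of $v_a$, and the restrictions of $v_a$ to its blocks are its \textsl{pieces}. We call $v_a$ \textsl{connected} if it has only one block.

Every block of $v_a$ is $(a,b)$-saturated for all $b\neq a$. By Lemma \ref{orth}, we may therefore replace any number of vectors by their pieces and obtain a new system. It has the same characters and the same rank. This operation is called \textsl{splitting}.

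\begin{lemma}\label{remove}
Let $v_a$ be connected, with $s_a\ge2$. The other vectors form a system. Their characters, together with any one of the $\chi_{aj}$, generate all the characters of the original system.
\end{lemma}

\begin{proof}
Every column of $S_a$ is linked to another one, so it lies in the support of another vector. Hence the remaining supports still cover all columns. If $j$ and $l$ are linked by $v_b$, then
\[
\chi_{al}=\chi_{aj}\,\overline{\chi_{bj}}\,\chi_{bl}.
\]
The assertion follows by moving along paths in the connected graph on $S_a$.
\end{proof}

Thus removing a connected vector lowers the rank by at most one. For an affine family it also lowers the dimension by at most one.

\section{The maximal number of free phases}

We take a system apart by these two operations, always treating a vector of the largest size. To count the removals we distribute $N$ units of weight among the vectors. For positive integers $w_a$ with sum $N$, put
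\[
\Phi(w)=N+\frac12\sum_a w_a\log\frac{s_a}{w_a}.
\]

\begin{proposition}\label{weights}
For every system there are positive integers $w_a$ with $\sum_aw_a=N$ and $r\le\Phi(w)$.
\end{proposition}

\begin{proof}
We use induction on $\sum_as_a^2$, which decreases under both operations. If all sizes equal one, there are exactly $N$ vectors. Then $w_a=1$ gives $r\le N=\Phi(w)$. Otherwise let $v_a$ have the largest size.

\emph{Suppose that $v_a$ is not connected.} Split it and apply the induction hypothesis. Let its pieces have sizes $\sigma_1,\dots,\sigma_p$ and weights $\omega_1,\dots,\omega_p$. Give $v_a$ the weight $w_a=\sum_t\omega_t$ and keep the other weights. By concavity of the logarithm,
\begin{equation}\label{logsum}
\sum_t\omega_t\log\frac{\sigma_t}{\omega_t}\ \le\ w_a\log\frac{s_a}{w_a},
\end{equation}
with equality only if all the ratios $\sigma_t/\omega_t$ coincide. So $\Phi$ does not decrease, while the rank is unchanged.

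\emph{Suppose that $v_a$ is connected.} Remove it and apply the induction hypothesis. The smaller system has at most $N-1$ vectors and total weight $N$. Hence some vector $v_b$, the \textsl{donor}, has weight $w\ge2$. Restore $v_a$ with weight one and lower the weight of the donor to $w-1$. Then $\Phi$ increases by
\begin{equation}\label{gain}
\frac12\Bigl(\log\frac{s_a}{s_b}+w\log w-(w-1)\log(w-1)\Bigr)\ \ge\ 1 .
\end{equation}
Indeed $s_a\ge s_b$, and $w\log w-(w-1)\log(w-1)$ is strictly increasing and equals $2$ at $w=2$. Equality in (\ref{gain}) requires $w=2$ and $s_b=s_a$. By Lemma \ref{remove}, the rank increases by at most one.
\end{proof}

The rows of a unitary matrix form a system of $N$ vectors, so all the weights must equal one. This gives
\begin{equation}\label{rank}
r\ \le\ N+\frac12\sum_i\log s_i ,
\end{equation}
and in particular (\ref{bound}). Section 2 showed that balanced networks attain the bound. The converse is proved in Appendix A.

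The order of the matrix need not be a power of two for the bound to be nearly attained. The following statement is proved in Appendix B.

\begin{proposition}\label{allN}
The largest dimension of an affine family through a unitary matrix of order $N$ with no zero entries is $\frac12N\log N+O(N\log\log N)$.
\end{proposition}

\section{Hadamard matrices, interferometers and zero patterns}

Put $d_N=\lfloor N+\frac12N\log N\rfloor$. Setting $s_i=N$ in Theorem \ref{main} gives the following.

\begin{corollary}\label{had}
A dephased affine family of complex Hadamard matrices of order $N$ has at most
\[
\tfrac12N\log N-N+1
\]
parameters. This value is attained if and only if $N$ is a power of two. After the row and column phases are added, every family attaining it is the family of a balanced network.
\end{corollary}

For $N=4,6,8,16,32$ the bound allows $1,2,5,17,49$ parameters. In each of these orders the number is reached by a family through the Fourier matrix \cite{TZ06,Di04}.

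Inequality (\ref{rank}) applies to finite groups as well. Sign changes preserving the Hadamard property are used to generate real Hadamard matrices \cite{Or08}. Let $G$ be a group of $\pm1$ matrices under entrywise multiplication, and suppose that the entrywise product of a real Hadamard matrix $H$ with every $g\in G$ is again Hadamard. By (\ref{rank}), an element of $G$ is determined by $d_N$ of its entries, so
\[
|G|\le2^{d_N}.
\]
The Sylvester network with phases $\pm1$ gives equality.

Let $b(N,q)$ be the number of Butson matrices, that is, complex Hadamard matrices of order $N$ whose entries are $q$-th roots of unity.

\begin{corollary}
For every $N$ there is a constant $C_N$ such that $b(N,q)\le C_Nq^{d_N}$ for all $q$. If $N$ is a power of two and $q$ is even, then $b(N,q)\ge q^{d_N}$.
\end{corollary}

\begin{proof}
Laurent's theorem \cite{La84} states that the torsion points of an algebraic subvariety $Z$ of $(\mathbb C^*)^n$ lie in finitely many cosets $\zeta T\subset Z$, where $\zeta$ is a torsion point and $T$ is a subtorus. Apply it to the variety defined by $\sum_jX_{ij}/X_{kj}=0$ for all $i\ne k$. The points of $\zeta T$ with unimodular entries form an affine family of Hadamard matrices of dimension $\dim T$. Hence $\dim T\le d_N$. The coset contains at most $q^{\dim T}$ points of order dividing $q$, which proves the upper bound. For the lower bound, insert arbitrary $q$-th roots of unity into the Sylvester network.
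\end{proof}

The assumption that a family is affine is automatic for the devices of linear optics. An interferometer with adjustable elements realizes a matrix
\begin{equation}\label{device}
U(t)=V_0\,e^{\mathrm it_1A_1}V_1\cdots e^{\mathrm it_nA_n}V_n ,
\end{equation}
with fixed unitary $V_l$ and Hermitian $A_l$. The number $n$ is arbitrary.

\begin{corollary}
If the probabilities $|U(t)_{ij}|^2$ do not depend on $t\in\mathbb R^n$, then the matrices $U(t)$ form an affine family. Its dimension is at most $d_N$, and this is sharp when $N$ is a power of two.
\end{corollary}

\begin{proof}
Each entry is a finite sum $p(t)=\sum_\lambda c_\lambda e^{\mathrm i\lambda\cdot t}$ with $c_\lambda\neq0$. Choose a direction in $\mathbb R^n$ which separates the frequencies, and let $\lambda_+$ and $\lambda_-$ be the two extreme ones. If they differ, then $\lambda_+-\lambda_-$ occurs in $|p|^2$ with the nonzero coefficient $c_{\lambda_+}\overline{c_{\lambda_-}}$. Since $|p|$ is constant, every nonzero entry is a single exponential. Now apply Theorem \ref{main}. The family of a network has the form (\ref{device}), which gives sharpness.
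\end{proof}

Finally, the theorem restricts the positions of the zeros of a unistochastic matrix.

\begin{corollary}\label{pattern}
Let $B$ be unistochastic, with support $E$ and row sizes $s_i$. The space of all $R\in\mathbb R^E$ such that
\[
R_{ij}-R_{il}-R_{kj}+R_{kl}=0
\]
whenever these four positions lie in $E$ has dimension at most $N+\frac12\sum_i\log s_i$.
\end{corollary}

\begin{proof}
For such $R$ the difference $R_{ij}-R_{kj}$ is constant on the common support of rows $i$ and $k$. Thus $U(R)$ is unitary whenever $U$ is a unitary matrix with support $E$.
\end{proof}

For Schur's matrix of order three, with zero diagonal and all other entries $1/2$, the dimension is $6$ and the bound is $9/2$. This recovers the fact that it is not unistochastic.

The condition also excludes matrices that pass the chain-link test described in \cite{DZ}. Take the incidence matrix of the projective plane of order five, and replace each one by a $2\times2$ block of entries $1/12$ and each zero by a zero block. All links come in equal pairs, so every chain can be closed. But arrays constant on each of the $186$ nonzero blocks satisfy the equations of Corollary \ref{pattern}, while the bound is $62+31\log12<174$.

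\section{Concluding Remarks}

We have found the sharp bound on the number of phases of a unitary matrix that can be varied linearly at fixed moduli, and identified all families which attain it. For complex Hadamard matrices of order $2^k$, no affine family is larger than the one given by the fast Fourier transform.

Two larger problems are not settled here. The first concerns non-affine families, for which (\ref{bound}) is false as it stands: Karlsson's family of order six has three parameters \cite{Ka11}, against two allowed by Corollary \ref{had}. It is natural to ask whether $O(N\log N)$ still holds for all families. A proof would have to use that the matrix is square. Proposition \ref{weights} applies to any set of orthogonal rows, and bounds the affine families of two rows by $3N/2$, whereas pairs of orthogonal unimodular rows depend on $2N-2$ parameters.

The second is the continuation of the volume computation of \cite{DZ} to large $N$. Our results do not decide whether unistochastic matrices fill almost all of the Birkhoff polytope.

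\appendix

\section{Families of extreme dimension}

We prove the remaining part of Theorem \ref{main} by induction on the largest row size $s$. Assume equality in (\ref{bound}). If $s=1$, the family consists of all phases on $N$ entries, and the network is empty. Let $s\ge2$. Call the rows of size $s$ \textsl{long} and the others \textsl{short}, and denote the rows of $U$ by $u_i$.

\medskip\noindent\textbf{Cores.}
Remove connected long rows, one at a time and in any order, for as long as possible. Let $D$ be the set of removed rows and $K$ the set of remaining long rows. We call $K$ a \textsl{core}. Split all rows of $K$, and let $\mathcal V_K$ be the system formed by their pieces and the short rows. Let $\mathcal R_K$ be the restriction of $\mathcal R$ to this system.

\begin{lemma}\label{core}
Every core contains exactly half of the long rows. Each of its rows has two blocks, both of size $s/2$. The system $\mathcal V_K$ is an orthogonal basis, and after normalization $\mathcal R_K$ attains equality in (\ref{bound}) for this basis. Moreover, $\mathcal R_K$ contains the phase rotation of any single vector of $\mathcal V_K$.
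\end{lemma}

\begin{proof}
Take weights for $\mathcal V_K$ from Proposition \ref{weights}. Undo the splittings and then the removals, updating the weights as in its proof. At the end all weights equal one and $\Phi=\dim\mathcal R$. By Lemma \ref{remove}, $\dim\mathcal R\le\dim\mathcal R_K+|D|$. It follows that $\dim\mathcal R_K$ equals the initial value of $\Phi$, and that (\ref{logsum}) and (\ref{gain}) are equalities at every step.

In particular, each donor is long and has weight two. A restored row has weight one and keeps it, so all donors belong to $K$. Each row of $K$ has at least two pieces, so its weight is at least two before the restorations begin. It must end with weight one. Hence it starts with weight two and is a donor exactly once.

This gives $|D|=|K|$. It also shows that each row of $K$ has two pieces of weight one, and these have equal size by (\ref{logsum}). Short rows are never donors, so they have weight one throughout. Thus $\mathcal V_K$ has $N$ vectors, all of weight one, and attains the bound. If the rotation of one of them were missing from $\mathcal R_K$, adding it would contradict (\ref{bound}).
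\end{proof}

\begin{lemma}\label{pair}
Let $K$ be a core. Each removed row $u_k$ is a linear combination of the two pieces of a single row of $K$.
\end{lemma}

\begin{proof}
The vector $u_k$ is orthogonal to the short rows. Suppose that it has nonzero scalar products with pieces of two different rows $u_i,u_m$ of $K$. By Lemma \ref{orth}, it links the two blocks of $u_i$, and also the two blocks of $u_m$.

\emph{A second core.} Remove the rows of $D\setminus\{k\}$ in their original order. This is allowed, since the presence of $u_k$ can only add links. The row $u_i$ is now connected and can be removed too. Half of the long rows have been removed, so by Lemma \ref{core} no further removal is possible. Hence
\[
K^*=(K\setminus\{i\})\cup\{k\}
\]
is a core.

Let $P_1,P_2$ be the blocks of $u_m$ for $K$, and $Q_1,Q_2$ its blocks for $K^*$. These partitions differ, because $u_k$ links $P_1$ with $P_2$ but does not link $Q_1$ with $Q_2$. All four sets have size $s/2$. Therefore the four intersections $A_{pq}=P_p\cap Q_q$ are nonempty. Put $e_{pq}=u_m1_{A_{pq}}$, and let $W$ be the four-dimensional span of these vectors.

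\emph{The space $W$.} Call a row \textsl{outside} if it is short or belongs to $K\setminus\{i,m\}$. Each $A_{pq}$ is $(m,o)$-saturated for every outside row $u_o$. By Lemma \ref{orth}, $W$ is orthogonal to the $N-4$ vectors of $\mathcal V_K$ which come from outside rows. The same holds for $\mathcal V_{K^*}$. So $W$ is the orthogonal complement of each of these two collections, and it contains $u_i$ and $u_k$. Both of these rows have size $s$. Hence each is a combination of the $e_{pq}$ with all four coefficients nonzero.

\emph{A rotation.} By Lemma \ref{core}, there is $R\in\mathcal R$ which equals one on the block $P_1$ of row $m$, and vanishes at all other entries of the short rows and of the rows of $K$. Let $L$ be a level set of $j\mapsto R_{kj}$. It is $(k,o)$-saturated for every outside row. By Lemma \ref{orth}, $u_k1_L$ is orthogonal to the vectors of $\mathcal V_{K^*}$ which come from outside rows. Thus $u_k1_L\in W$, and $L$ is a union of sets $A_{pq}$. Write $t_{pq}$ for the value of $R_{kj}$ on $A_{pq}$.

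The set $Q_q$ is $(k,m)$-saturated. So rows $k$ and $m$ of $U(\tau R)$, restricted to $Q_q$, are orthogonal for all real $\tau$. Their scalar product is a sum of two nonzero exponentials, coming from $A_{1q}$ and $A_{2q}$. The frequencies must agree:
\[
t_{1q}-1=t_{2q}\qquad(q=1,2).
\]
Row $i$ does not move under $R$. Its scalar product with row $k$ is a sum of four nonzero exponentials with frequencies $t_{pq}$, so the largest frequency occurs at least twice. The displayed relations force $t_{11}=t_{12}$ and $t_{21}=t_{22}$.

Consequently $u_k1_{P_p}$ is orthogonal to $u_i$ for $p=1,2$. The same is true of the piece $u_m1_{P_p}$. In the plane spanned by $e_{p1}$ and $e_{p2}$, the vectors orthogonal to $u_i$ form a line. Hence $u_k1_{P_p}$ is proportional to $u_m1_{P_p}$. So $u_k$ is a combination of the pieces of $u_m$, and is orthogonal to the pieces of $u_i$. This contradicts our assumption.
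\end{proof}

A plane contains at most two orthogonal rows, so Lemma \ref{pair} matches $D$ bijectively with $K$. Each matched pair $(u_i,u_k)$ arises by a switch from the two normalized pieces of $u_i$. The basis $\mathcal V_K$ attains the bound and has largest size less than $s$. By induction, $\mathcal R_K$ is the family of a balanced network. Appending the switches gives a balanced network for $U$.

It remains to identify $\mathcal R$. Classes, blocks and cores depend only on the characters, so Lemma \ref{pair} applies to every $U(R)$ with the same core. For small $R$ the matching is unchanged, by continuity. Row $k$ of $U(R)$ then lies in the plane of the two pieces of row $i$ and is orthogonal to that row. Hence $R_{kj}-R_{ij}$ is independent of $j$. By linearity this holds for all $R\in\mathcal R$. So $\mathcal R$ is contained in the family of the network, and the two coincide because their dimensions are equal. This completes the proof of Theorem \ref{main}.

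\section{Large families in every order}

We prove Proposition \ref{allN}. The upper bound is (\ref{bound}). For the lower bound we adapt the block construction of \cite{Di04} to blocks of unequal size.

Let $N$ be large and choose $M=2^k$ with $M\le N/\log N<2M$. Write
\[
N=(a+1)M+b,\qquad 0\le b<M .
\]
Form the direct sum of $a$ independent Sylvester network families of order $M$ and one fixed unitary Fourier matrix of order $M+b$. Divide its rows into $M$ groups. Each group contains one row from each of the $a$ families, and one or two rows from the Fourier matrix. Mix the rows within each group by a fixed unitary matrix.

For a generic choice of the mixing matrices, every entry of the result is nonzero. An entry in a column of one of the $a$ families is a nonzero constant times a single entry of that family. The entries in the remaining columns are constant. We have therefore obtained an affine family through a matrix with no zero entries, of dimension
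\[
a\Bigl(M+\frac12M\log M\Bigr)\ \ge\ \frac12(N-2M)\bigl(\log N-\log\log N-1\bigr).
\]
The right-hand side is $\frac12N\log N-O(N\log\log N)$, as required.

\end{document}
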